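\documentclass[a4paper]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.6cm,vmargin=3.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\inv}{inv}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RS}{\mathbb{P}^1}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Fren}{F_{\mathrm{ren}}}
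\newcommand{\Fint}{F_{\mathrm{int}}}
\newcommand{\FDZ}{F^{\mathrm{DZ}}}

\title[Hurwitz prepotentials and pole collision]{Hurwitz prepotentials and pole collision:\\ closed formulae and arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In \cite{PvG26}, Proserpio and van Gemst obtain the general shape of the prepotentials of generalised Dubrovin--Zhang Frobenius manifolds of type $A$ from a renormalised collision of poles. We compute every term of these prepotentials in closed form. The singular coefficients at a movable pole are given by multiplicities of $\mathrm{SL}_2$-invariants. We then extend the structure theorem to Hurwitz spaces of any genus, with any primary differential: near the boundary, the prepotential of each stratum is the sum of an explicit universal term and of one holomorphic function common to all strata. Finally, we show that pole collision needs no renormalisation. In any genus, and for any collision shape, the prepotential converges modulo quadratic polynomials along explicit affine subspaces of the flat coordinates.
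\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The geometry of a Frobenius manifold is governed by a single function, the prepotential, which solves the WDVV equations in the flat coordinates of a metric \cite{Dub96}. Hurwitz spaces provide a large supply of semisimple examples. Each is specified by a Landau--Ginzburg model, that is, by a meromorphic function $\lambda$ on a compact Riemann surface and a primary differential $\phi$. The third derivatives of the prepotential are then sums of residues. Finding the prepotential itself, and following it as the poles of $\lambda$ merge, are separate problems.

Among these examples are the type $A$ Frobenius manifolds that Dubrovin and Zhang built on orbit spaces of extended affine Weyl groups \cite{DZ98}. Landau--Ginzburg models for all Dynkin types were later derived from relativistic Toda spectral curves \cite{Bri20,BvG22}. Proserpio and van Gemst \cite{PvG26} extended that derivation in type $A$ and arrived at the \emph{generalised Dubrovin--Zhang} models. In these, $\phi=\dd\log\mu$, and $\lambda(\mu)$ is a rational function with a pole of order $\hat\ell+1$ at $\infty$, a pole of order $\bar k$ at $0$, and movable poles $e^{\beta_\alpha}$ whose orders form a partition $\pi=(m_1,\dots,m_{\ell(\pi)})$. Let $c_{i,\alpha}$ be the coefficient of $(\log\mu-\beta_\alpha)^{-i}$ in $\lambda$. Their structure theorem \cite[Theorem 1.2]{PvG26} reads
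\begin{equation}\label{eq:PvG}
F_\pi=\FDZ(\underline t)+\sum_\alpha \Fren^{(m_\alpha)}(\beta_\alpha,\underline c_\alpha)+\sum_{\alpha,i}\Lambda_i(\underline t,\beta_\alpha)\,c_{i,\alpha}+\sum_{\alpha<\gamma}\Fint^{\alpha,\gamma}.
\end{equation}
Here $\FDZ$ is the Dubrovin--Zhang prepotential and $\Fint^{\alpha,\gamma}$ is an interaction between two poles. The function $\Fren^{(m)}$ is defined by colliding $m$ simple poles in the formulae of \cite{PS26}, subtracting a divergent counterterm and adding a finite correction. It is shown to be a Laurent polynomial in $c_m$ up to two simple terms, which gives a conjecture of \cite{MZ24}, and it is computed for $m\leq3$. Pole collision in higher genus is left as an open question.

Other work on these prepotentials concerns a fixed ramification profile or a different limit. Residue formulae for rational and trigonometric superpotentials are found in \cite{AK96,Ma23}, and their stabilisation for large pole orders is studied in \cite{Bas25,Ma26}. Rejeb expresses any Hurwitz prepotential through periods of all the primary differentials \cite{Rej23}, and evaluates the result for the holomorphic differential in genus one \cite{Rej25}. Basalaev and Rarovskii study, in genus zero, the locus where a pole disappears \cite{BR26}.

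\subsection{Main results}

Our results fall into three parts. The first makes \eqref{eq:PvG} explicit. Put $z=\log\mu$. Near a movable pole of order $m$, write $\lambda=\kappa^{-m}$ and $z=\sum_{j\geq0}t_j\kappa^j$, so that $t_0,\dots,t_m$ are flat coordinates. Let $\rho(z)$ be the principal part of $\lambda$ there, and let $\langle\,\cdot\,,\cdot\,\rangle$ denote the residue pairing.

\begin{theorem}[see Lemma \ref{lem:Phi} and Theorem \ref{thm:A}]\label{thm:introA}
For all $\hat\ell$, $\bar k$ and $\pi$, every term of \eqref{eq:PvG}, including $\FDZ$, is given by a finite closed formula in flat coordinates. In particular,
\[
\Fren^{(m)}=\Phi_m+\frac12\Bigl\langle\rho\otimes\rho,\log\frac{e^z-e^{z'}}{z-z'}\Bigr\rangle,\qquad
\Fint^{\alpha,\gamma}=\bigl\langle\rho_\alpha\otimes\rho_\gamma,\log(e^z-e^{z'})\bigr\rangle,
\]
where $\Phi_1=\frac12t_1^2(\log t_1-\frac32)$ and, for $m\geq2$,
\begin{equation}\label{eq:Phiexplicit}
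\Phi_m=\frac{m^2}{2}t_m^2\log t_1+m^2\sum_{n=3}^{2m-2}\frac{(-1)^{n-1}\,t_1^{2-n}}{n(n-1)(n-2)}\sum_{\substack{2\leq j_1,\dots,j_n\leq m\\ j_1+\dots+j_n=2m-2+n}}\inv(j_1,\dots,j_n)\,t_{j_1}\cdots t_{j_n}.
\end{equation}
Here $\inv(j_1,\dots,j_n)$ is the dimension of the space of invariants in the tensor product of the irreducible $\mathrm{SL}_2$-modules of dimensions $j_1,\dots,j_n$.
\end{theorem}

The proof is direct and uses no limit. By restriction it also gives the prepotentials of types $B$, $C$ and $D$ (Example \ref{ex:BCD}).

The second part removes the restrictions on the genus and on $\phi$. Now $z$ is a primitive of $\phi$, and a pole of $\lambda$ is called movable if $\phi$ is holomorphic there.

\begin{theorem}[see Theorem \ref{thm:B} and Proposition \ref{prop:quadratic}]\label{thm:introB}
Take a Hurwitz Frobenius manifold of any genus, with any primary differential $\phi$. Let clusters of movable poles gather at points where $\phi\neq0$. There is one function $\GG$ such that on every nearby stratum, up to a quadratic polynomial in flat coordinates,
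\[
F=\sum_\alpha\Phi_{m_\alpha}+\sum_{\substack{\alpha<\gamma\\ \text{in the same cluster}}}\bigl\langle\rho_\alpha\otimes\rho_\gamma,\log(z-z')\bigr\rangle+\GG .
\]
The function $\GG$ is given by contour integrals, and it stays holomorphic when poles collide, drop in order or disappear. For single-valued $\phi$, it is always at most quadratic in the Laurent coefficients of $\lambda$, as in \eqref{eq:PvG}, if and only if $\phi$ has no zeros.
\end{theorem}

The third part shows that the divergences met in \cite{PvG26} depend on the path to the boundary, and can be avoided.

\begin{theorem}[see Theorem \ref{thm:C}]\label{thm:introC}
Let $F$ be a Hurwitz prepotential of any genus. Take a pole of $\lambda$ at which $\phi$ is holomorphic and non-zero, or has a simple pole. Split it into poles of arbitrary orders, and let $F'$ be the resulting prepotential. For every collision shape there are explicit affine maps $\iota_\epsilon$ of flat coordinates, and polynomials $q_\epsilon$ of degree at most two, such that
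\[
F'\circ\iota_\epsilon=F+q_\epsilon+O(\epsilon).
\]
The metric and the three-point function converge along $\iota_\epsilon$ with no subtraction.
\end{theorem}

This includes collisions with the poles at $0$ and $\infty$ in type $A$, so the Dubrovin--Zhang prepotentials are themselves such limits.

Several ingredients have precedents. The description of $\dd F$ through $\int z\,\dd\lambda$ goes back to Krichever \cite{Kri94} and Dubrovin \cite{Dub96}. Exchanging the roles of $\lambda$ and $z$, as we do for Theorem \ref{thm:introB}, is in the spirit of the $x$--$y$ symmetry of \cite{EO07}. Double contour integrals with trilogarithmic or logarithmic kernels occur in the potentials of infinite-dimensional Frobenius manifolds \cite{CDM11,MWZ24}. Multiplicities of $\mathrm{SL}_2$-invariants occur in the formula of \cite{PPZ19} for genus-zero $r$-spin correlators, of which \eqref{eq:Phiexplicit} is an analogue for a movable pole.

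\subsection{Organisation of the paper}

Section \ref{sec:background} fixes conventions and derives a formula for the gradient of the prepotential. Section \ref{sec:typeA} proves the closed formulae in type $A$, and Section \ref{sec:examples} compares them with known cases. Section \ref{sec:boundary} treats the Hurwitz boundary in arbitrary genus. Section \ref{sec:conclusion} lists what remains open.

\section{Background}\label{sec:background}

All statements are local, and branches of roots and logarithms are chosen continuously. We write $[\kappa^m]f$ for the coefficient of $\kappa^m$ in $f$.

\subsection{Hurwitz Frobenius manifolds}

Let $\lambda$ be a meromorphic function on a compact Riemann surface $\Sigma$, with poles $p_a$ of orders $m_a$. Choose local parameters with $\lambda=\kappa^{-m_a}$ near $p_a$, and a symplectic basis of cycles $\fa_k,\fb_k$. The five types of primary differential of \cite[Lecture 5]{Dub96} can be described together as $\phi=\dd z$. Here $z$ is a multivalued holomorphic function away from the poles, with
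\begin{gather}
z=\sigma_a(\kappa)+\sum_{j\geq0}t_{a,j}\kappa^j\quad\text{near }p_a,\label{eq:zexp}\\
z\mapsto z+f_k\ \text{ along }\fa_k,\qquad z\mapsto z+B_k+g_k\lambda\ \text{ along }\fb_k.\label{eq:zmon}
\end{gather}
The singular parts $\sigma_a$ and the constants $f_k,g_k$ are prescribed, and they determine $z$ up to an additive constant. They have a weight $\nu\in[0,1]$. If $\nu=0$, then $\sigma_a=r_a\log\kappa$ and $g_k=0$. If $\nu>0$, then $\sigma_a=r_a\kappa^{-\nu m_a}$ and $f_k=0$; moreover $r_a=0$ unless $\nu m_a\in\ZZ$, and $g_k=0$ unless $\nu=1$. A pole is \emph{marked} if $r_a\neq0$, and \emph{movable} otherwise. We put
\[
y_a(\kappa)=\sum_{j=0}^{m_a}t_{a,j}\kappa^j,\qquad C_a=m_at_{a,m_a}=\Res_{p_a}\lambda\phi,\qquad A_k=\oint_{\fa_k}\lambda\phi .
\]

Let $M$ be the space of triples $(\Sigma,\lambda,z)$ with these discrete data, such that $\phi$ does not vanish at any critical point $q$ of $\lambda$. Poles are not counted as critical points. For a vector field $X$ on $M$, the derivative $Xz$ is taken at fixed $\lambda$ and $X\lambda$ at fixed $z$, so that $X\lambda\,\phi=-Xz\,\dd\lambda$. The metric and the three-point function are
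\begin{equation}\label{eq:etac}
\eta(X,Y)=\sum_q\Res_q X\lambda\,Y\lambda\,\frac{\phi^2}{\dd\lambda},\qquad
c(X,Y,Z)=\sum_q\Res_q X\lambda\,Y\lambda\,Z\lambda\,\frac{\phi^2}{\dd\lambda}.
\end{equation}
This sign is the one used for the prepotentials in \cite[Section 5]{PvG26}. In \eqref{eq:etac} one may differentiate $\lambda$ in any holomorphic coordinate near $q$, since a change of coordinate alters $X\lambda$ by a multiple of $\lambda'$. Where the critical points are simple, with critical values $u_i$, the product satisfies $(X\cdot Y)(u_i)=X(u_i)Y(u_i)$.

We use the following facts from \cite[Theorem 5.1]{Dub96}. The functions
\[
t_{a,j}\quad(0\leq j\leq m_a),\qquad A_k,\qquad B_k,
\]
subject to the single relation $\sum_aC_a=0$, are local coordinates on $M$, called \emph{flat coordinates}. There is a prepotential $F$ with $XYZ\,F=c(X,Y,Z)$ for all constant vector fields. The residue theorem for $Xz\,Yz\,\dd\lambda$ on the cut surface gives the normalisation
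\begin{equation}\label{eq:etaflat}
\eta(X,Y)=\sum_am_a[\kappa^{m_a}]\,Xy_a\,Yy_a+\frac1{2\pi i}\sum_k\bigl(XA_k\,YB_k+XB_k\,YA_k\bigr).
\end{equation}
We keep the additive constant of $z$ as a coordinate. The Frobenius manifold proper is the quotient by translations of $z$, or any slice $t_{a,0}=0$, and $\eta$ and $c$ are pulled back from it.

We write $F\equiv\tilde F$ if $F-\tilde F$ is a polynomial of degree at most two in flat coordinates. The Euler field $E$ generates the scaling $(\lambda,z)\mapsto(\zeta\lambda,\zeta^\nu z)$. It is affine in flat coordinates, and $EF\equiv(2+2\nu)F$.

\subsection{Principal parts}

Call a pole of $\lambda$ \emph{tame} if $\phi$ is holomorphic and non-zero there, or has a simple pole there. The function $x=z$ in the first case, and $x=e^{z/r_a}$ in the second, is a local coordinate. At a movable tame pole we drop the index $a$, put $\beta=t_0$, and write the principal part of $\lambda$ as $\rho(z)=\sum_{i=1}^mc_i(z-\beta)^{-i}$. Set
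\[
\langle\rho,f\rangle=\Res_{z=\beta}\rho f\,\dd z=\sum_{i=1}^m\frac{c_i}{(i-1)!}f^{(i-1)}(\beta),
\]
and let $\langle\rho_\alpha\otimes\rho_\gamma,K(z,z')\rangle$ be the same pairing applied in both variables.

\begin{lemma}\label{lem:principal}
At a tame pole, the coordinates $t_0,\dots,t_m$ and the principal part of $\lambda\phi$ in the coordinate $x$ determine each other, up to the choice of branches. At a movable tame pole, for $f$ holomorphic near $\beta$,
\begin{equation}\label{eq:pairing}
\langle\rho,f'\rangle=m[\kappa^m]f(y(\kappa)),\qquad\text{and so}\qquad c_i=\frac mi[\kappa^m](y-\beta)^i .
\end{equation}
\end{lemma}

\begin{proof}
Regard $\kappa$ as a function of $x$. Prescribing $t_0,\dots,t_m$ amounts to prescribing $\kappa$ up to a factor $1+O(\kappa^m)$ at a movable pole, and $1+O(\kappa^{m+1})$ at a marked one. This prescribes $\lambda=\kappa^{-m}$ up to $O(1)$, respectively $O(\kappa)$, that is, $\lambda\phi$ up to a holomorphic differential. Formula \eqref{eq:pairing} is $\Res\lambda\,\dd f=-\Res f\,\dd\lambda$.
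\end{proof}

In particular $c_1=mt_m$ and $c_m=t_1^m$, and only $c_1$ involves $t_m$.

\begin{remark}[Truncation]\label{rem:trunc}
Let $\mathcal I$ be the ideal $(\kappa^{m+1},\kappa'^{m+1})$, with $m\geq1$, and put $\delta f=(f(\kappa)-f(\kappa'))/(\kappa-\kappa')$. Changing $f$ by $O(\kappa^{m+1})$ changes $f(\kappa)$, $f(\kappa')$ and $(\kappa-\kappa')\delta f$ by elements of $\mathcal I$. Suppose that an expression is $\kappa-\kappa'$ times a holomorphic function of the values and divided differences of some series. Then its class modulo $\mathcal I$ depends only on those series modulo $\kappa^{m+1}$. This lets us replace the full series in \eqref{eq:zexp} by $y_a$.
\end{remark}

\subsection{The gradient of the prepotential}

Let $S=\int z\,\dd\lambda$ on the cut surface. The base point and the cycles are chosen with fixed images under $\lambda$. Near $p_a$, the function $S$ is the sum of a power series $S_a(\kappa)$ and of singular terms whose coefficients are affine in flat coordinates. Define a one-form $\theta=\sum_a\theta_a+\theta_{\mathrm{per}}$ on $M$ by
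\[
\theta_a(X)=-m_a[\kappa^{m_a}]\,S_a\,Xy_a,\qquad
\theta_{\mathrm{per}}(X)=\frac1{2\pi i}\sum_k\Bigl(\frac{XB_k}2\oint_{\fa_k}\lambda^2\phi+XA_k\int_{\fb_k}\lambda\phi\Bigr).
\]
The next lemma is a form of the classical description of $\dd F$ \cite{Kri94,Dub96}. We prove it in our normalisation.

\begin{lemma}\label{lem:gradient}
The coefficients of $\theta-\dd F$ are affine in flat coordinates. Hence $(2+2\nu)F\equiv\theta(E)$.
\end{lemma}

\begin{proof}
By density we may assume that the critical points are simple. For constant $Y,Z$ we claim that
\begin{equation}\label{eq:key}
YZz\,\dd\lambda=-\dd\bigl((Y\cdot Z)z\bigr).
\end{equation}
Both sides are single-valued and have zero $\fa$-periods. Both are holomorphic at the poles of $\lambda$, since $YZz=O(\kappa^{m_a+1})$. Near a critical point with value $u$, write $z=z_0+z_1(\lambda-u)^{1/2}+\cdots$. Then both sides equal $-\frac14z_1Y(u)Z(u)(\lambda-u)^{-3/2}\dd\lambda$ up to a holomorphic differential. Their difference is therefore holomorphic with zero $\fa$-periods, and vanishes.

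By \eqref{eq:key}, $YZ\,S_a=-(Y\cdot Z)y_a+K+O(\kappa^{m_a+1})$, with a constant $K$ independent of $a$. Integration by parts and \eqref{eq:key} also give
\[
YZ\,\frac12\oint_{\fa_k}\lambda^2\phi=(Y\cdot Z)A_k,\qquad YZ\int_{\fb_k}\lambda\phi=(Y\cdot Z)B_k .
\]
For constant $X$, the contribution of $K$ to $YZ\,\theta(X)$ is $-K\sum_aXC_a=0$. Comparison with \eqref{eq:etaflat} gives $YZ\,\theta(X)=\eta(Y\cdot Z,X)=XYZ\,F$. The last assertion follows because $E$ is affine.
\end{proof}

\section{Closed formulae in type $A$}\label{sec:typeA}

\subsection{Local potentials}

For $y=\sum_{j=0}^mt_j\kappa^j$, put $\Delta=y(\kappa)-y(\kappa')$ and define
\begin{align}
\Phi_m&=-\frac{m^2}4[\kappa^m\kappa'^m]\,\Delta^2\Bigl(\log\frac{\Delta}{\kappa-\kappa'}-\frac32\Bigr)\qquad(t_1\neq0),\label{eq:Phidef}\\
W_m&=\frac{m^2}2\sum_{n=3}^{2m}\frac1{n!}\sum_{\substack{1\leq j_1,\dots,j_n\leq m-1\\ j_1+\dots+j_n=2m}}t_{j_1}\cdots t_{j_n}\sum_{\substack{I\subset\{1,\dots,n\}\\ j_I<m}}(-1)^{n-|I|}(m-j_I)^{n-3},\label{eq:Wdef}
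\end{align}
where $j_I=\sum_{i\in I}j_i$. We also put $Q=m[\kappa^m]y^2$ and $Q^\circ=m\sum_{0<j<m}t_jt_{m-j}$, so that $Q=Q^\circ+2t_0C$ with $C=mt_m$.

\begin{lemma}\label{lem:Phi}
The function \eqref{eq:Phidef} is the function $\Phi_m$ of Theorem \ref{thm:introA}. Moreover,
\begin{equation}\label{eq:Wgen}
\frac{m^2}2[\kappa^m\kappa'^m]\sum_{n\geq3}\frac{(-\Delta)^n}{n!}\Li_{3-n}(\kappa'/\kappa)=W_m+\frac14CQ^\circ .
\end{equation}
\end{lemma}

\begin{proof}
The formula for $\Phi_1$ is immediate, so let $m\geq2$ in \eqref{eq:Phidef}. We have $\Delta=(\kappa-\kappa')U$ with $U=t_1+\sum_{j\geq2}t_j\chi_j$, where $\chi_j=(\kappa^j-\kappa'^j)/(\kappa-\kappa')$ is the character of the $j$-dimensional irreducible module. Expand $f(U)=U^2(\log U-\frac32)$ at $t_1$, using
\[
f''=2\log U,\qquad f^{(n)}=2(-1)^{n-1}(n-3)!\,U^{2-n}\quad(n\geq3).
\]
The coefficient $[\kappa^m\kappa'^m](\kappa-\kappa')^2\chi_{j_1}\cdots\chi_{j_n}$ vanishes unless $\sum(j_i-1)=2m-2$. In that case it is twice the multiplicity of weight two minus twice that of weight zero, which is $-2\inv(j_1,\dots,j_n)$. The terms with $n\leq1$ vanish, and $n=2$ forces $j_1=j_2=m$. This gives \eqref{eq:Phiexplicit}.

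For $n\geq3$, the function $\Li_{3-n}$ is rational and its only pole, of order $n-2$, is at $1$. So each summand in \eqref{eq:Wgen} is a polynomial, of order at least $n$. Expanding $\Li_{3-n}(\kappa'/\kappa)=\sum_{l\geq1}l^{n-3}(\kappa'/\kappa)^l$ gives \eqref{eq:Wdef}, except that $j_i=m$ is allowed. Suppose $j_1=m$. Then $I$ runs over the proper subsets of $\{2,\dots,n\}$. The sum over all its subsets is zero, being an $(n-1)$-fold difference of a polynomial of degree $n-3$. The omitted term is $-1$ for $n=3$ and $0$ otherwise. Thus the monomials containing $t_m$ add up to $\frac14CQ^\circ$.
\end{proof}

\subsection{The three-point function}

For the rest of this section, $\Sigma=\RS$ and $z=\log\mu$. The poles are indexed by $a\in\{\infty,1,\dots,\ell(\pi),0\}$, with $m_\infty=\hat\ell+1\geq1$ and $m_0=\bar k\geq1$. We have $r_\infty=-1$, $r_0=1$ and $r_\alpha=0$. Put
\[
\mu_a(\kappa)=\kappa^{r_a}e^{y_a(\kappa)},\qquad\Delta_{ab}=y_a(\kappa)-y_b(\kappa').
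\]

\begin{proposition}\label{prop:threepoint}
For constant vector fields $X,Y,Z$,
\begin{equation}\label{eq:threepoint}
c(X,Y,Z)=-\frac14\sum_{a,b}m_am_b[\kappa^{m_a}\kappa'^{m_b}]\;\frac{\mu_a(\kappa)+\mu_b(\kappa')}{\mu_a(\kappa)-\mu_b(\kappa')}\;X\Delta_{ab}\,Y\Delta_{ab}\,Z\Delta_{ab}.
\end{equation}
\end{proposition}

\begin{proof}
We may assume that the critical points are simple. The function $Xz=-X\lambda/\partial_z\lambda$ is rational in $\mu$. It is regular at the poles of $\lambda$, and has at most simple poles at the critical points. On $\RS\times\RS$, with primes referring to the second factor, consider
\[
\Xi=\frac{\mu+\mu'}{\mu-\mu'}\,(Xz-Xz')(Yz-Yz')(Zz-Zz')\,\dd\lambda\,\dd\lambda'.
\]
By Remark \ref{rem:trunc}, the right side of \eqref{eq:threepoint} is $-\frac14\sum_{a,b}\Res_{p_a}\Res_{p_b}\Xi$. The form $\Xi$ has no pole along the diagonal, so its polar divisor consists of horizontal and vertical lines. The residue theorem, applied in each variable, replaces the sum over pairs of poles by the sum over pairs $(q,q')$ of critical points.

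Let $q\neq q'$ and expand the three brackets. Each term contains at most one of the factors $Xz,Yz,Zz$, or at most one of $Xz',Yz',Zz'$. Since $Xz\,\dd\lambda$ is holomorphic at $q$, the double residue vanishes.

Let $q=q'$, with critical value $u$. Put $x=z-z(q)$ and $b=\partial_z^2\lambda(q)$. Then $Xz=-X(u)/(bx)+O(1)$ and $\dd\lambda=bx(1+O(x))\dd x$. Hence
\[
\Xi=\frac{(x-x')^2}{x^2x'^2}\,V(x,x')\,\dd x\,\dd x',\qquad V(0,0)=\frac{2X(u)Y(u)Z(u)}b,
\]
with $V$ holomorphic. The double residue is $-2V(0,0)$. This is $-4$ times the contribution of $q$ to \eqref{eq:etac}.
\end{proof}

\subsection{Prepotential}

Normalise $t_{\infty,0}=0$. The independent flat coordinates are then $t_{\alpha,0},\dots,t_{\alpha,m_\alpha}$ for each movable pole, together with $\underline t=(t_{0,0},\dots,t_{0,\bar k},t_{\infty,1},\dots,t_{\infty,\hat\ell})$. The following functions of $\underline t$ are the coefficients of the underlying Dubrovin--Zhang superpotential $\sum_l\lambda_l\mu^l$:
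\[
\lambda_0=C_0,\qquad\lambda_l=\frac{m_\infty}l[\kappa^{m_\infty-l}]e^{-ly_\infty},\qquad\lambda_{-l}=\frac{m_0}l[\kappa^{m_0-l}]e^{ly_0}\qquad(l\geq1).
\]

\begin{theorem}\label{thm:A}
The prepotential of the generalised Dubrovin--Zhang model is
\[
F_\pi\equiv\FDZ(\underline t)+\sum_\alpha\Fren^{(m_\alpha)}+\sum_\alpha\langle\rho_\alpha,H\rangle+\sum_{\alpha<\gamma}\bigl\langle\rho_\alpha\otimes\rho_\gamma,\log(e^z-e^{z'})\bigr\rangle,
\]
where the $c_{i,\alpha}$ are the polynomials \eqref{eq:pairing} in flat coordinates, and
\begin{align*}
\FDZ&=\tfrac12\lambda_0^2\,t_{0,0}+\tfrac12\lambda_0(Q_0^\circ+Q_\infty^\circ)+W_{\bar k}(t_{0,\bullet})+W_{\hat\ell+1}(-t_{\infty,\bullet})+\sum_{l\geq1}\frac{\lambda_l\lambda_{-l}}l,\\
H(z)&=\lambda_0z+\tfrac12Q_\infty^\circ+\sum_{l\neq0}\frac{\lambda_l}le^{lz},\\
\Fren^{(m)}&=\Phi_m+\frac12\Bigl\langle\rho\otimes\rho,\log\frac{e^z-e^{z'}}{z-z'}\Bigr\rangle .
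\end{align*}
\end{theorem}

\begin{proof}
We integrate \eqref{eq:threepoint} term by term. Each $\Delta_{ab}$ is linear in flat coordinates, and
\begin{equation}\label{eq:Li3}
\frac{\dd^3}{\dd x^3}\Bigl(\Li_3(e^{-x})-\frac{x^3}{12}\Bigr)=-\Li_0(e^{-x})-\frac12=-\frac12\coth\frac x2 .
\end{equation}

\emph{Distinct poles.} Order the poles as $\infty\succ1\succ\dots\succ\ell(\pi)\succ0$. For $a\succ b$, the terms $(a,b)$ and $(b,a)$ together integrate to
\begin{equation}\label{eq:Fab}
m_am_b[\kappa^{m_a}\kappa'^{m_b}]\Li_3\bigl(\mu_b(\kappa')/\mu_a(\kappa)\bigr)+\tfrac14(Q_aC_b-C_aQ_b).
\end{equation}
We evaluate the trilogarithms with \eqref{eq:pairing}, which also gives $Q_\alpha=2\langle\rho_\alpha,z\rangle$ and $C_\alpha=\langle\rho_\alpha,1\rangle$. The pair $(\infty,0)$ gives $\sum_{l\geq1}\lambda_l\lambda_{-l}/l$. The pairs $(\infty,\alpha)$ and $(\alpha,0)$ together give $\langle\rho_\alpha,\sum_{l\neq0}\lambda_le^{lz}/l\rangle$. A pair of movable poles gives
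\[
\bigl\langle\rho_\alpha\otimes\rho_\gamma,\log(1-e^{z'-z})\bigr\rangle=\bigl\langle\rho_\alpha\otimes\rho_\gamma,\log(e^z-e^{z'})\bigr\rangle-\tfrac12Q_\alpha C_\gamma .
\]

\emph{A movable pole with itself.} Write $\frac12\coth\frac x2=\frac1x-g'''(x)$, where $g''(x)=-\log\frac{\sinh(x/2)}{x/2}$. The term $\frac1x$ integrates to $\Phi_m$. The other integrates to $\frac{m^2}2[\kappa^m\kappa'^m]g(\Delta)=-\frac12\langle\rho\otimes\rho,g''(z-z')\rangle$. Since $e^z-e^{z'}=2e^{(z+z')/2}\sinh\frac{z-z'}2$, the sum is $\Fren^{(m_\alpha)}-\frac14Q_\alpha C_\alpha$.

\emph{A marked pole with itself.} At $a=0$, use \eqref{eq:Li3} with $e^{-x}=e^{-\Delta}\kappa'/\kappa$. The constant $-\frac12$ contributes an antisymmetric series, whose diagonal coefficient is zero. The function $-\Li_0(e^{-\Delta}\kappa'/\kappa)$ is the third $\Delta$-derivative of the sum in \eqref{eq:Wgen}. We obtain $W_{m_0}(t_{0,\bullet})+\frac14C_0Q_0^\circ$. The symmetry $z\mapsto-z$ gives $W_{m_\infty}(-t_{\infty,\bullet})-\frac14C_\infty Q_\infty^\circ$ at $a=\infty$.

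It remains to add the terms involving the $Q$'s. Put $Q_*=\sum_\alpha Q_\alpha$ and $C_*=\sum_\alpha C_\alpha$, so that $C_\infty=-C_0-C_*$. The terms involving only movable poles add up to $-\frac14Q_*C_*$. The terms of \eqref{eq:Fab} involving a marked pole add up to $\frac14(C_0Q_0-C_\infty Q_\infty)+\frac14Q_*(2C_0+C_*)$. Adding $\frac14(C_0Q_0^\circ-C_\infty Q_\infty^\circ)$, and using $Q_\infty=Q_\infty^\circ$, we get
\[
\tfrac12\lambda_0^2\,t_{0,0}+\tfrac12\lambda_0(Q_0^\circ+Q_\infty^\circ)+\tfrac12\lambda_0Q_*+\tfrac12C_*Q_\infty^\circ .
\]
The last two terms equal $\sum_\alpha\langle\rho_\alpha,\lambda_0z+\frac12Q_\infty^\circ\rangle$, which completes the proof.
\end{proof}

In the notation of \eqref{eq:PvG}, $\Lambda_i=H^{(i-1)}(\beta_\alpha)/(i-1)!$. The theorem also gives the exact singularities of $F_\pi$.

\begin{corollary}
The logarithmic term in $\Fren^{(m)}$ is $\frac1{2m}c_1^2\log c_m$, and the rest of $\Phi_m$ lies in $c_m^2\,\CC[c_1/c_m,\dots,c_{m-1}/c_m]$. Apart from logarithms, $F_\pi$ has a pole of order exactly $2m_\alpha-4$ along $t_{\alpha,1}=0$ when $m_\alpha\geq2$, and of order exactly $m_\alpha+m_\gamma-2$ along $\beta_\alpha=\beta_\gamma$.
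\end{corollary}

\begin{proof}
By \eqref{eq:pairing} and induction on $j$, each $t_j/t_1^j$ with $j\geq2$ is a polynomial in the ratios $c_i/c_m$. Each monomial in \eqref{eq:Phiexplicit} is $t_1^{2m}=c_m^2$ times a product of these. The term $n=2m-2$ has all $j_i=2$, and $\inv(2,\dots,2)$ is a Catalan number, hence non-zero. The other parts of $F_\pi$ are polynomial in $t_{\alpha,1},\dots,t_{\alpha,m_\alpha}$. The last claim is read off from the coefficient of $c_{m_\alpha,\alpha}c_{m_\gamma,\gamma}$.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}[Poles of order at most four]
Formula \eqref{eq:Phiexplicit} gives
\begin{align*}
\Phi_2&=2t_2^2\log t_1=\tfrac14c_1^2\log c_2,\\
\Phi_3&=\frac92t_3^2\log t_1+\frac{9t_2^2t_3}{2t_1}-\frac{3t_2^4}{4t_1^2}=\frac16c_1^2\log c_3+\frac{c_1c_2^2}{6c_3}-\frac{c_2^4}{108c_3^2},\\
\Phi_4&=8t_4^2\log t_1+\frac{48t_2t_3t_4+8t_3^3}{3t_1}-\frac{8t_2^3t_4+24t_2^2t_3^2}{3t_1^2}+\frac{4t_2^4t_3}{t_1^3}-\frac{2t_2^6}{3t_1^4}.
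\end{align*}
In terms of the Bernoulli numbers $\mathsf B_n$, and for every $m$,
\[
\Fren^{(m)}-\Phi_m=\frac12c_1^2\beta+\frac12c_1c_2+\frac12\sum_{\substack{1\leq i,j\leq m\\ i+j\geq4\text{ even}}}\frac{(-1)^{j-1}\,\mathsf B_{i+j-2}\;c_ic_j}{(i+j-2)\,(i-1)!\,(j-1)!}.
\]
For $m=3$ the last term is $\frac1{24}(c_1c_3-c_2^2)-\frac1{960}c_3^2$. The cases $m=2,3$ agree with \cite[Section 5.4]{PvG26}, except that the coefficient of $c_1^2\log c_3$ is printed there as $\frac12$. The value $\frac16$ is the one consistent with \cite[Example 4.4]{PvG26}.
\end{example}

\begin{example}[$\hat\ell=2$, $\bar k=1$]
From \eqref{eq:Wdef}, $W_1=0$, $W_2=-\frac16t_1^4$ and
\[
W_3=\tfrac32t_2^3-\tfrac94t_1^2t_2^2+\tfrac38t_1^4t_2-\tfrac3{80}t_1^6 .
\]
Put $\lambda_0=-v_1$, $t_{\infty,2}=-v_2/3$, $t_{\infty,1}=v_3/3$ and $t_{0,0}=v_4$. Then
\[
\FDZ=\tfrac12v_1^2v_4+\tfrac13v_1v_2v_3+\tfrac1{18}v_2^3-\tfrac1{36}v_2^2v_3^2+\tfrac1{648}v_2v_3^4-\tfrac1{19440}v_3^6+\bigl(v_2+\tfrac16v_3^2\bigr)e^{v_4}.
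\]
This is the known prepotential for $\widetilde W^{(1)}(A_3)$ \cite{DZ98}, in the form quoted in \cite[Section 5.4]{PvG26}.
\end{example}

\begin{example}[Types $B$, $C$, $D$]\label{ex:BCD}
The superpotentials of these types \cite{DSZZ19,BvG22} satisfy $\lambda(\mu)=\lambda(1/\mu)$. By Lemma \ref{lem:principal}, this condition is affine in the flat coordinates of $M$. It says that $y_{\bar a}=-y_a$ for poles $a,\bar a$ exchanged by $\mu\mapsto1/\mu$. At a pole $\mu=\pm1$, which has even order, it says that $t_{a,0}\in\pi i\ZZ$ and that $y_a-t_{a,0}$ is odd. Restriction to an affine subspace commutes with taking third derivatives. So the prepotentials, with any symmetric set of further movable poles, are the restrictions of $F_\pi$, up to the overall normalisation of \eqref{eq:etac}. Here $t_{a,0}$ in Theorem \ref{thm:A} is to be read as $t_{a,0}-t_{\infty,0}$.
\end{example}

\section{The prepotential near the Hurwitz boundary}\label{sec:boundary}

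The genus and the primary differential are now arbitrary.

\subsection{A chart across the strata}

Fix an initial point $(\Sigma,\lambda,z)$ of $M$ and a finite set $\TT$ of \emph{collision points} $p_a$. Each of them is either a tame pole, or a \emph{regular point}, by which we mean that $\lambda$ is finite and $\dd\lambda,\phi\neq0$ there. At a regular point we put $x=z$. Choose small disjoint closed discs $\DD_a$ around the collision points, on which $x$ is a coordinate and $\dd\lambda$ has no zeros.

Write the principal part of $\lambda\phi$ on $\DD_a$ as $P_a^0(x)\,\dd x/D_a^0(x)$, as follows.
\begin{itemize}
\item At a marked pole of order $m$, take $D_a^0=x^{m+1}$.
\item At any other collision point, take $D_a^0=(x-x(p_a))^m$. Here $m\geq1$ is any integer that is at least the order of the pole, so $P_a^0$ and $D_a^0$ may have a common factor.
\end{itemize}
Let $s$ denote the flat coordinates not attached to points of $\TT$. Let $\UU$ be a small neighbourhood of $(s^0,P^0,D^0)$ in the space of all $(s,P,D)$ with the following properties. Each $D_a$ is monic of the same degree as $D_a^0$, it is divisible by $x^2$ if $p_a$ is marked, $\deg P_a<\deg D_a$, and
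\begin{equation}\label{eq:relation}
\sum_{p_b\notin\TT}C_b+\sum_{p_a\in\TT}[x^{\deg D_a-1}]P_a=0 .
\end{equation}

\begin{lemma}\label{lem:chart}
There is a holomorphic family of triples $(\Sigma,\lambda,z)$ over $\UU$, through the initial point, with the following property. The fibre over $(s,P,D)$ has flat coordinates $s$ away from $\TT$, and $\lambda\phi-P_a(x)\,\dd x/D_a(x)$ is holomorphic on each $\DD_a$.
\end{lemma}

\begin{proof}
We first build a family by surgery. Let $w$ be the coordinate $x$ of the initial point. There $\phi=\varphi(w)\dd w$ on $\DD_a$, with $\varphi=1$ or $\varphi=r_a/w$. Add $\varphi^{-1}(P_a/D_a-P_a^0/D_a^0)(w)$ to $\lambda$ on $\DD_a$, without imposing \eqref{eq:relation}. On a small disc around each critical point, replace $\lambda$ by a miniversal unfolding, and call the parameters $v$. Since $\lambda$ is unramified along all the boundary circles, the modified discs can be glued back so that the values of $\lambda$ match.

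Let $z$ solve \eqref{eq:zexp}--\eqref{eq:zmon} on the new surface, with its logarithmic singularity at $w=0$ in a marked disc. It depends holomorphically on the parameters and on its additive constant, and $x$ is still a coordinate on each disc. Let $\tilde D_a$ be the monic polynomial whose roots are the values of $x$ at the roots of $D_a(w)$. Let $\tilde P_a\dd x/\tilde D_a$ be the principal part of $\lambda\phi$. We obtain a holomorphic map
\[
(v,P,D,\mathrm{const})\longmapsto(s,\tilde P,\tilde D)\in\UU .
\]
It suffices to show that this is a submersion at the initial point, and to restrict the family to a section.

Fix a tangent vector $(\dot s,\dot P,\dot D)$ of $\UU$. There is a differential $\Omega$ on $\Sigma$ that gains $\dot B_k\dd\lambda$ along $\fb_k$, has $\fa_k$-period $-\dot A_k$, and is holomorphic except for the following principal parts: that of $\dot y_b\,\dd\lambda$ at each pole $p_b\notin\TT$, and $-(P_a/D_a)^{\textstyle\cdot}\,\dd x$ on $\DD_a$. Indeed, the only obstruction is the sum of the residues, which vanishes by \eqref{eq:relation}.

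Let $\dot\lambda$ be the variation of $\lambda$ in the direction $(\dot v,\dot P,\dot D)$. It is taken at fixed disc coordinate on the surgery discs, and is zero on the rest of $\Sigma$. By versality, and since $\phi\neq0$ at the critical points, we can choose $\dot v$ so that
\[
\dot z=(\Omega+\dot\lambda\phi)/\dd\lambda
\]
is holomorphic at the critical points. It is also holomorphic on each $\DD_a$ and at each $p_b$. Thus $\dot z$ solves the linearisation of the problem defining $z$, whose solution is unique up to a constant. For a suitable variation of the additive constant, $\dot z$ is therefore the variation of $z$.

It follows that $s$ varies by $\dot s$, and that $\lambda\phi$ varies by $-\Omega$ at fixed $x$. So $\tilde P_a/\tilde D_a$ and $P_a/D_a$ have the same variation. If $p_a$ is a pole, then $\dot z$ vanishes at $p_a$. Hence $\tilde D_a$ varies by $\dot D_a$, and $\tilde P_a$ by $\dot P_a$. If $p_a$ is a regular point, then $P_a^0=0$, so again $\tilde P_a$ varies by $\dot P_a$. In this case $\Omega$ and $\dot z$ do not depend on $\dot D_a$, so $\dot D_a$ can be adjusted to give any variation of $\tilde D_a$.
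\end{proof}

A \emph{stratum} of $\UU$ is a locus where each $P_a$ is coprime to $D_a$ and the roots of each $D_a$ have fixed multiplicities. Its fibres lie in one Hurwitz space. By Lemma \ref{lem:principal}, the flat coordinates of that space are local coordinates on the stratum. The strata in which all the new poles are simple are open and dense.

\subsection{The structure theorem}

Here and in the next subsection, $\TT$ contains no marked pole. Thus $x=z$, and $\rho_a=P_a/D_a$ is the principal part of $\lambda$ on $\DD_a$. On a stratum, $\rho_a$ is the sum of the principal parts $\rho_\alpha$ at the poles in $\DD_a$. Define
\[
\Psi=\sum_\alpha\Phi_{m_\alpha}(t_{\alpha,\bullet})+\sum_{\substack{\alpha<\gamma\\ \text{in the same disc}}}\bigl\langle\rho_\alpha\otimes\rho_\gamma,\log(z-z')\bigr\rangle,
\]
where $\alpha,\gamma$ run over the poles in the discs. For $z$ near $\partial\DD_a$, put
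\[
H_a(z)=z\lambda-S-\frac1{2\pi i}\oint\rho_a(z')\log(z-z')\,\dd z',
\]
the integral being over a smaller circle around the poles. Since $H_a'=\lambda-\rho_a$, this function extends holomorphically to $\DD_a$. Finally, let
\[
\vartheta(X)=\sum_{p_a\in\TT}\frac1{2\pi i}\oint_{\partial\DD_a}H_a\,X\rho_a\,\dd z+\sum_{p_b\notin\TT}\theta_b(X)+\theta_{\mathrm{per}}(X).
\]
This involves only data on and outside the boundary circles, so $\vartheta$ is a holomorphic one-form on all of $\UU$. The scaling $(\lambda,z)\mapsto(\zeta\lambda,\zeta^\nu z)$ acts holomorphically on $(s,P,D)$. Its generator $E$ is a holomorphic vector field on $\UU$, equal to the Euler field on each stratum.

\begin{theorem}\label{thm:B}
The function $\GG=\vartheta(E)/(2+2\nu)$ is holomorphic on $\UU$, and on every stratum
\[
F\equiv\Psi+\GG .
\]
\end{theorem}

In particular, at a pole of order $m$, the function $F-\Phi_m$ extends holomorphically in $(\beta,c_1,\dots,c_m)$ across the points of $\UU$ where $c_m=0$. The proof rests on a local computation.

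\begin{lemma}\label{lem:local}
At a movable tame pole $p_\alpha$ of order $m$, write $S=z\lambda-\langle\rho(z'),\log(z-z')\rangle-H(z)$ with $H$ holomorphic. Then $\theta_\alpha(X)=X\Phi_m+\langle X\rho,H\rangle$.
\end{lemma}

\begin{proof}
Put $\Delta=z(\kappa)-z(\kappa')$ and $L=\log(\Delta/(\kappa-\kappa'))$. By \eqref{eq:pairing} in the variable $z'$,
\[
\langle\rho(z'),\log(z-z')\rangle=-m[\kappa'^m]\,\Delta(\log\Delta-1).
\]
Write $\log\Delta=L+\log\kappa-\sum_{n\geq1}(\kappa'/\kappa)^n/n$. A direct expansion gives
\[
-m[\kappa'^m]\,\Delta\,(\log\Delta-L)=z\lambda+mt_m\log\kappa-m\sum_{n=1}^m\frac{t_{m-n}}n\kappa^{-n}.
\]
The last two terms are purely singular. The power series part of $S$ is therefore
\[
S_\alpha=m[\kappa'^m]\,\Delta(L-1)-H(z(\kappa)).
\]
By Remark \ref{rem:trunc}, we may replace $z(\kappa)$ by $y(\kappa)$ when computing $\theta_\alpha$. As $\Delta(L-1)$ is antisymmetric in $\kappa,\kappa'$, we get
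\[
\theta_\alpha(X)=-\frac{m^2}2[\kappa^m\kappa'^m]\,\Delta(L-1)\,X\Delta+m[\kappa^m]\,H(y)\,Xy .
\]
The first term is $X\Phi_m$, because $X\bigl(\Delta^2(L-\frac32)\bigr)=2\Delta(L-1)X\Delta$. The second is $\langle X\rho,H\rangle$. To see this, differentiate \eqref{eq:pairing} with $f$ a fixed primitive of $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Holomorphy of $\GG$ was shown above. Fix a stratum. At a pole $p_\alpha$ in $\DD_a$, Lemma \ref{lem:local} applies with
\[
H=H_a+\sum_{\gamma\neq\alpha}\langle\rho_\gamma(z'),\log(z-z')\rangle,
\]
the sum being over the other poles in $\DD_a$. A change of branch in these logarithms adds multiples of $\pi i\,C_\gamma\,\dd C_\alpha$ to $\theta_\alpha$. Summing over $\alpha$, we find that $\theta-\dd\Psi-\vartheta$ has affine coefficients. Lemma \ref{lem:gradient} then gives
\[
(2+2\nu)F\equiv E\Psi+\vartheta(E).
\]
Under the scaling, $t_{\alpha,j}\mapsto\zeta^{\nu+j/m_\alpha}t_{\alpha,j}$ and $\rho_\alpha\dd z\mapsto\zeta^{1+\nu}\rho_\alpha\dd z$. So $\Psi$ is multiplied by $\zeta^{2+2\nu}$, up to multiples of $C_\alpha C_\gamma\log\zeta$ coming from the logarithms. Hence $E\Psi\equiv(2+2\nu)\Psi$, and the theorem follows.
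\end{proof}

\subsection{Dependence on the Laurent coefficients}

In type $A$, the function $F-\Psi$ is at most quadratic in the Laurent coefficients. We now determine how general this is.

\begin{proposition}\label{prop:quadratic}
Let $\phi$ be single-valued, and let $\TT$ contain all the movable poles. Let $X,Y,Z$ be constant vector fields on $\UU$ that change only the $P_a$ and the residues $C_b$ at the marked poles. With $\Omega_X=X\lambda\,\phi$,
\begin{equation}\label{eq:zeros}
XYZ\,\GG=-\sum_{\phi(q)=0}\Res_q\frac{\Omega_X\Omega_Y\Omega_Z}{\phi\,\dd\lambda}.
\end{equation}
Consequently:
\begin{enumerate}
\item If $\phi$ has no zeros, then $\GG$ is a polynomial of degree at most two in these variables. This is the case exactly when $(\Sigma,\phi)$ is, up to scale, $(\RS,\dd\mu)$, $(\RS,\dd\log\mu)$, or an elliptic curve with its holomorphic differential.
\item Suppose that $\phi$ has a zero, and that $\TT$ contains a regular point sufficiently close to it. Then on every stratum of $\UU$, the function $F-\Psi$ has a non-zero third derivative in a flat direction that changes only two residues.
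\end{enumerate}
\end{proposition}

\begin{proof}
Both sides of \eqref{eq:zeros} are holomorphic on $\UU$, so we may work where all the movable poles are simple. There $X,Y,Z$ change only residues, and they are constant in flat coordinates. Each $\Omega_X$ is single-valued, with zero $\fa$-periods and at most simple poles, located at the poles of $\lambda$. Apply the residue theorem to $\Omega_X\Omega_Y\Omega_Z/(\phi\,\dd\lambda)$. The critical points contribute $c(X,Y,Z)$. The marked poles contribute nothing, since $\phi\,\dd\lambda$ has a pole of order at least three there. The movable poles contribute
\[
-\sum_\alpha\frac{XC_\alpha\,YC_\alpha\,ZC_\alpha}{C_\alpha}=-XYZ\,\Psi .
\]
Theorem \ref{thm:B} now gives \eqref{eq:zeros}. Statement (1) follows, the list coming from the degree of the canonical class.

For (2), let $q$ be a zero of $\phi$ of order $k$. It is neither a pole nor a critical point of $\lambda$. Let $p\in\TT$ be a regular point near $q$, and let $p_0$ be a pole of the initial $\lambda$. On any stratum, increase the residue of a pole near $p$ and decrease that of a pole near $p_0$ by the same amount. This direction is flat. At the initial point it tends to a vector $X$ such that $\Omega_X$ is the normalised differential of the third kind with poles at $p$ and $p_0$. As $p\to q$, the residue of $\Omega_X^3/(\phi\,\dd\lambda)$ at $q$ grows like the power $-k-2$ of the distance from $p$ to $q$. The residues at the other zeros stay bounded. So $X^3\GG\neq0$ at the initial point when $p$ is close to $q$, and (2) follows by continuity, after shrinking $\UU$.
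\end{proof}

\begin{example}[Genus one]
Let $\Sigma=\CC/(\ZZ+\tau\ZZ)$ and $\phi=\dd z$, and let $\TT$ consist of all the poles. Then $E\tau=0$, $EA=A$ and $E\rho_\alpha=\rho_\alpha$. With $\Theta$ the odd Jacobi theta function,
\[
z\lambda-S=Az+\sum_\alpha\langle\rho_\alpha(z'),\log\Theta(z-z')\rangle+\mathrm{const},\qquad\int_\fb\lambda\phi=A\tau+2\pi i\sum_\alpha\langle\rho_\alpha,z\rangle .
\]
Theorem \ref{thm:B} therefore gives
\begin{multline*}
F\equiv\frac{A^2\tau}{4\pi i}+\sum_\alpha\Bigl(\Phi_{m_\alpha}+A\langle\rho_\alpha,z\rangle+\frac12\Bigl\langle\rho_\alpha\otimes\rho_\alpha,\log\frac{\Theta(z-z')}{z-z'}\Bigr\rangle\Bigr)\\
+\sum_{\alpha<\gamma}\bigl\langle\rho_\alpha\otimes\rho_\gamma,\log\Theta(z-z')\bigr\rangle .
\end{multline*}
This prepotential was first computed by Rejeb \cite{Rej23,Rej25}, in terms of Bell polynomials and Weierstrass functions.
\end{example}

\subsection{Collision without renormalisation}

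Let $p$ be a tame pole of order $m$, with flat coordinates $t_0,\dots,t_m$. Let $r$ be the residue of $\phi$ at $p$, so $r=0$ if $p$ is movable. Fix positive integers with $n_1+\dots+n_N=m$. Let $M'$ be the Hurwitz space in which $p$ is replaced by poles of orders $n_1,\dots,n_N$, the residue $r$ being carried by the first.

A \emph{collision shape} is a list of distinct complex numbers $\xi_1,\dots,\xi_N$, with $\xi_1=0$ if $r\neq0$. Consider the model
\begin{equation}\label{eq:model}
R_\epsilon(w)=\prod_{i=1}^N(w-\epsilon\xi_i)^{-n_i},\qquad z_t(w)=r\log w+\sum_{j=0}^mt_jw^j .
\end{equation}
For $\epsilon\neq0$, define $\kappa_i$ near $w=\epsilon\xi_i$ by $R_\epsilon=\kappa_i^{-n_i}$, and expand
\[
z_t=r\delta_{i1}\log\kappa_i+\sum_{j\geq0}t'_{i,j}\kappa_i^j .
\]
Let $\iota_\epsilon$ replace $t_0,\dots,t_m$ by the $t'_{i,j}$ with $j\leq n_i$, and leave the other flat coordinates unchanged. Since $\kappa_i$ does not depend on $t$, the map $\iota_\epsilon$ is affine. It respects the relation $\sum C_a=0$, because the total residue of $R_\epsilon\dd z_t$ at the points $\epsilon\xi_i$ is $mt_m$. For instance, if $r=0$ and all $n_i=1$, the new positions and residues are
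\begin{equation}\label{eq:simple}
\beta_i=y(\epsilon\xi_i),\qquad C_i=\frac{\epsilon^{1-m}\,y'(\epsilon\xi_i)}{\prod_{j\neq i}(\xi_i-\xi_j)} .
\end{equation}

\begin{theorem}\label{thm:C}
For small $\epsilon\neq0$, the map $\iota_\epsilon$ sends a fixed neighbourhood $V$ of the initial point of $M$ into $M'$. The tensors $\iota_\epsilon^*\eta'$ and $\iota_\epsilon^*c'$ extend holomorphically to $\epsilon=0$, where they equal $\eta$ and $c$. Consequently, uniformly on $V$,
\[
F'\circ\iota_\epsilon=F+q_\epsilon+O(\epsilon),
\]
where $q_\epsilon$ is a polynomial of degree at most two in flat coordinates. The same holds when several tame poles are split at once.
\end{theorem}

\begin{proof}
Take $\TT=\{p\}$, with $m$ equal to the order of $p$. In the model \eqref{eq:model}, the function $x=z_t$, or $x=e^{z_t/r}$ if $r\neq0$, is a coordinate on a fixed disc $|w|\leq\delta$. Let $P\,\dd x/D$ be the principal part of $R_\epsilon\dd z_t$ in this coordinate. Together with the other flat coordinates, this defines a holomorphic map $(t,\epsilon)\mapsto\UU$. Pull back the family of Lemma \ref{lem:chart}. By Lemma \ref{lem:principal}, the fibre over $(t,0)$ is the point of $M$ with flat coordinates $t$. For $\epsilon\neq0$, the fibre is a point of $M'$ with flat coordinates $\iota_\epsilon(t)$.

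Use $w$ as a coordinate on the fibre near $p$, by identifying points with the same $x$. The differential $(\lambda-R_\epsilon)\phi$ is holomorphic and $\phi$ has no zeros on the disc. Hence
\[
\lambda=R_\epsilon(w)+h(w,t,\epsilon),
\]
with $h$ holomorphic in all its variables. The essential point is that $R_\epsilon$ does not depend on $t$. So, for a vector field $X$ on $V$, the derivative of $\lambda$ at fixed $w$ is the holomorphic function $Xh$.

Now split the sum \eqref{eq:etac} for $\iota_\epsilon^*c'$ into two parts. The critical points outside the disc stay near those of the initial point. Their contribution is a contour integral that is holomorphic in $(t,\epsilon)$, and it equals $c(X,Y,Z)$ at $\epsilon=0$. For the critical points inside the disc, note that $\phi^2/\dd\lambda$ is holomorphic at the poles of $\lambda$, since $\phi$ has at most a simple pole there. Their contribution is therefore
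\[
\frac1{2\pi i}\oint_{|w|=\delta}Xh\,Yh\,Zh\,\frac{\phi^2}{\dd\lambda}.
\]
This is holomorphic in $(t,\epsilon)$. It vanishes at $\epsilon=0$, because the disc then contains no critical point. The same argument applies to $\eta$, and to several discs at once.

Finally, $\iota_\epsilon$ is affine, so $\iota_\epsilon^*c'$ is the tensor of third derivatives of $F'\circ\iota_\epsilon$. Take $q_\epsilon$ to be the second-order Taylor polynomial of $F'\circ\iota_\epsilon-F$ at the initial point.
\end{proof}

\begin{remark}
The embeddings of \cite{PvG26} keep the distances between the poles fixed while the $c_i$ vary. The large critical values then vary with the $c_i$, and their contribution diverges. Under $\iota_\epsilon$, the large critical values are those of $R_\epsilon$ up to bounded terms. The image of $\iota_\epsilon$ is thus an affine substitute for a natural submanifold in the sense of \cite{Str04}, on which they would be constant.

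For $m=2$ and $\xi=(1,-1)$, formula \eqref{eq:simple} reads
\[
\beta_\pm=t_0\pm\epsilon t_1+\epsilon^2t_2,\qquad C_\pm=t_2\pm\frac{t_1}{2\epsilon}.
\]
The half-distance between the poles is $d=\epsilon t_1$, and $c_2=t_1^2$. The counterterm $\frac{c_2^2}{4d^2}\log\frac{c_2}{4d^2}$ of \cite[Section 5.4]{PvG26} becomes $-\frac{t_1^2}{4\epsilon^2}\log(4\epsilon^2)$, which is quadratic in flat coordinates.
\end{remark}

\begin{corollary}
Let $\nu=0$, that is, let the charge be one. Near any point where $\phi$ vanishes at no pole of $\lambda$, the prepotential is a limit, in the sense of Theorem \ref{thm:C}, of a prepotential with only simple poles. In particular every $F_\pi$, including the type $A$ Dubrovin--Zhang prepotentials, is such a limit of the function
\begin{multline*}
\tfrac12\lambda_0^2t+e^t+\sum_iC_i\bigl(e^{\beta_i}+\lambda_0\beta_i-e^{t-\beta_i}\bigr)\\
+\tfrac12\sum_iC_i^2\log(C_ie^{\beta_i})+\sum_{i<j}C_iC_j\log(e^{\beta_i}-e^{\beta_j})
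\end{multline*}
of \cite{PS26}, with $\hat\ell+\bar k-1+\sum_\alpha m_\alpha$ pairs $(\beta_i,C_i)$.
\end{corollary}

\begin{proof}
All the poles are tame, so Theorem \ref{thm:C} applies to all of them. The displayed function is Theorem \ref{thm:A} for $\hat\ell=0$, $\bar k=1$ and simple movable poles.
\end{proof}

\section{Conclusion and Outlook}\label{sec:conclusion}

We have computed the prepotentials of all generalised Dubrovin--Zhang manifolds of type $A$, and shown that their singular part $\Phi_m$ is the same in every genus and for every primary differential. We have also shown that collision of tame poles is an ordinary limit along affine subspaces. This answers, for the prepotential, the question on higher genus raised in \cite[Section 6]{PvG26}. The following points are not settled here.
\begin{enumerate}
\item Theorem \ref{thm:C} does not cover collisions at a zero or at a higher-order pole of $\phi$, nor the collision of two poles of $\phi$. In the last two cases the type of $\phi$ generally changes in the limit.
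\item When $\phi$ has zeros, we give $\GG$ only through contour integrals. Formula \eqref{eq:zeros} suggests that its Taylor coefficients are genus-zero correlators of topological recursion \cite{EO07}, with the roles of $\lambda$ and $z$ exchanged.
\item We have not studied the isomonodromic tau-function or the higher-genus free energies along $\iota_\epsilon$.
\item The exceptional Dynkin types give proper subvarieties of Hurwitz spaces, and are not treated.
\end{enumerate}

\begin{thebibliography}{DSZZ19}

\bibitem[AK96]{AK96} S.~Aoyama and Y.~Kodama, \emph{Topological Landau--Ginzburg theory with a rational potential and the dispersionless KP hierarchy}, Comm. Math. Phys. \textbf{182} (1996), 185--219.

\bibitem[Bas25]{Bas25} A.~Basalaev, \emph{Genus zero Whitham hierarchy via Hurwitz--Frobenius manifolds}, arXiv:2507.07615.

\bibitem[BR26]{BR26} A.~Basalaev and A.~Rarovskii, \emph{Open extension of a genus zero Hurwitz--Frobenius manifold}, arXiv:2609.26948.

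\bibitem[Bri20]{Bri20} A.~Brini, \emph{$\mathrm E_8$ spectral curves}, Proc. Lond. Math. Soc. (3) \textbf{121} (2020), 954--1032.

\bibitem[BvG22]{BvG22} A.~Brini and K.~van Gemst, \emph{Mirror symmetry for extended affine Weyl groups}, J. \'Ec. polytech. Math. \textbf{9} (2022), 907--957.

\bibitem[CDM11]{CDM11} G.~Carlet, B.~Dubrovin and L.~P.~Mertens, \emph{Infinite-dimensional Frobenius manifolds for $2+1$ integrable systems}, Math. Ann. \textbf{349} (2011), 75--115.

\bibitem[Dub96]{Dub96} B.~Dubrovin, \emph{Geometry of 2D topological field theories}, Integrable systems and quantum groups, Lecture Notes in Math., vol.~1620, Springer, 1996, 120--348.

\bibitem[DSZZ19]{DSZZ19} B.~Dubrovin, I.~A.~B.~Strachan, Y.~Zhang and D.~Zuo, \emph{Extended affine Weyl groups of BCD-type: their Frobenius manifolds and Landau--Ginzburg superpotentials}, Adv. Math. \textbf{351} (2019), 897--946.

\bibitem[DZ98]{DZ98} B.~Dubrovin and Y.~Zhang, \emph{Extended affine Weyl groups and Frobenius manifolds}, Compositio Math. \textbf{111} (1998), 167--219.

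\bibitem[EO07]{EO07} B.~Eynard and N.~Orantin, \emph{Invariants of algebraic curves and topological expansion}, Commun. Number Theory Phys. \textbf{1} (2007), 347--452.

\bibitem[Kri94]{Kri94} I.~M.~Krichever, \emph{The $\tau$-function of the universal Whitham hierarchy, matrix models and topological field theories}, Comm. Pure Appl. Math. \textbf{47} (1994), 437--475.

\bibitem[Ma23]{Ma23} S.~Ma, \emph{Principal hierarchy of Frobenius manifolds with rational and trigonometric superpotentials}, arXiv:2311.17363.

\bibitem[Ma26]{Ma26} S.~Ma, \emph{The stability limit of prepotentials for Hurwitz--Frobenius manifolds: an infinite-dimensional approach}, arXiv:2601.18152.

\bibitem[MWZ24]{MWZ24} S.~Ma, C.-Z.~Wu and D.~Zuo, \emph{Infinite-dimensional Frobenius manifolds and extensions of genus-zero Whitham hierarchies}, arXiv:2406.08239.

\bibitem[MZ24]{MZ24} S.~Ma and D.~Zuo, \emph{Frobenius manifolds and a new class of extended affine Weyl groups of A-type (II)}, Commun. Math. Stat. \textbf{12} (2024), 617--632.

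\bibitem[PPZ19]{PPZ19} R.~Pandharipande, A.~Pixton and D.~Zvonkine, \emph{Tautological relations via $r$-spin structures}, J. Algebraic Geom. \textbf{28} (2019), 439--496.

\bibitem[PS26]{PS26} A.~Proserpio and I.~A.~B.~Strachan, \emph{Diagonal invariants and genus-zero Hurwitz Frobenius manifolds}, Selecta Math. (N.S.) \textbf{32} (2026), no.~13.

\bibitem[PvG26]{PvG26} A.~Proserpio and K.~van Gemst, \emph{Landau--Ginzburg models of generalised Dubrovin--Zhang form and pole collision: Dynkin-type A}, arXiv:2605.21749.

\bibitem[Rej23]{Rej23} C.~Rejeb, \emph{New formula for the prepotentials associated with Hurwitz--Frobenius manifolds and generalized WDVV equations}, arXiv:2312.00317.

\bibitem[Rej25]{Rej25} C.~Rejeb, \emph{WDVV solutions associated with the genus one holomorphic differential}, J. Geom. Phys. \textbf{210} (2025), 105432.

\bibitem[Str04]{Str04} I.~A.~B.~Strachan, \emph{Frobenius manifolds: natural submanifolds and induced bi-Hamiltonian structures}, Differential Geom. Appl. \textbf{20} (2004), 67--99.

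\end{thebibliography}

\end{document}
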